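\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}

\title{Optimal Constants in the Equivalence of Strongly Convex and Gauge Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Accelerated Frank-Wolfe-type methods rely on the fact that the squared gauge of a strongly convex set is a strongly convex function. Answering a conjecture of Abernethy et al., Molinaro stated that a body that is $\lambda$-strongly convex with respect to itself is a gauge set of modulus $G=2\lambda$. We find the sharp form of this theorem.
\begin{itemize}
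\item We prove $G\ge 8\lambda/(1+8\lambda M^2)$, where $M$ is the asymmetry of the body, and show that this is optimal for every possible value of $\lambda M^2$. The best universal bound is therefore $G\ge\frac85\lambda$, in every dimension $d\ge2$. In particular, the constant $2$ fails for some very asymmetric bodies.
\item For symmetric bodies we prove $G\le 8\lambda\le G/(1-G+G^2)$, and hence $G\ge6\lambda$. The second inequality is tight up to $O(G^4)$.
\item For uniform convexity of power type $p$, the constant $\frac85$ is valid for all $p\ge2$, and the optimal constant is $2$ for all $p\ge\frac52$.
\end{itemize}
The first and third results allow any reference body, and the origin may lie on the boundary. This yields a projection-free method with rate $O(T^{-1-2/p})$ in any norm, from any feasible starting point.
\end{abstract}

\section{Introduction}

The curvature of a convex set can be measured on the set itself, through the depth of its chords, or on its gauge function. The first measure is the usual hypothesis in optimization, while the second is the one that several algorithms actually use. This paper determines how much is lost in passing from one to the other.

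\paragraph{Curvature and the Frank-Wolfe method.}
Suppose that we want to minimize a smooth convex function over a convex body $K\subseteq\R^d$ that is accessed through linear minimization. The Frank-Wolfe method has error $O(1/T)$ after $T$ steps, and better rates are available when $K$ is curved~\cite{GH}. If $0\in K$, the \emph{gauge} of $K$ is $\|x\|_K:=\inf\{t>0:x\in tK\}$. We regard it as a function on the cone generated by $K$, which is all of $\R^d$ when the origin is interior. Throughout, $p\ge2$ and $C$ is a convex body with the origin in its interior.

\begin{definition}[Uniformly Convex Set]
A convex body $K$ is \textbf{$(p,\lambda)$-convex} with respect to $C$ if
$\frac{x+y}2+\lambda\|x-y\|_C^p\cdot C\subseteq K$ for all $x,y\in K$. For $p=2$ we say that $K$ is \textbf{$\lambda$-strongly convex}.
\end{definition}

\begin{definition}[Uniformly Convex Function]\label{def:fun}
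A function $\phi$ on a convex set is \textbf{$(p,G)$-convex} with respect to a gauge $\|\cdot\|$ if for all $x,y$ and all $\alpha\in[0,1]$
\[
\phi(\alpha x+(1-\alpha)y)\le\alpha\phi(x)+(1-\alpha)\phi(y)-G\,\alpha(1-\alpha)\|x-y\|^p .
\]
For $p=2$ we say that $\phi$ is \textbf{$G$-strongly convex}.
\end{definition}

Abernethy et al.~\cite{ALLW} call $K$ a \emph{gauge set} of modulus $G$ if $\|\cdot\|_K^2$ is $G$-strongly convex. Over such sets, Wang and Abernethy~\cite{WA} obtained the rate $O(1/T^2)$ with one linear minimization per step. It was conjectured in~\cite{ALLW} that strongly convex sets and gauge sets are the same.

To discuss this quantitatively, let $K$ have the origin in its interior. Let $\lambda(K)$ be the largest $\lambda$ for which $K$ is $\lambda$-strongly convex with respect to itself, and $G(K)$ the largest $G$ for which $\|\cdot\|_K^2$ is $G$-strongly convex with respect to $\|\cdot\|_K$. Let the \emph{asymmetry} $M(K)$ be the least $M$ with $-K\subseteq MK$. The easy direction is $G(K)\le8\lambda(K)$~\cite{GH}. The main theorem of Molinaro~\cite[Theorem 1]{Mol} states the converse in the form $G(K)\ge2\lambda(K)$.\footnote{All references to~\cite{Mol} are to the arXiv version, whose normalizations of $\lambda$ and $G$ we use.} For symmetric bodies his argument gives more, namely
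\begin{align}
G(K)\ge\frac{8\lambda(K)}{1+8\lambda(K)},\label{eq:old}
\end{align}
which is at least $4\lambda(K)$ when $d\ge2$.

\paragraph{Related work.}
For norms, the equivalence up to constants is classical for every $p$~\cite{LT,BCL,BGHV}, and Kerdreux, d'Aspremont and Pokutta~\cite{KAP} give a quantitative account. Sharp estimates of other invariants of a norm (squareness and type) from its modulus of convexity appear in~\cite{IPT}. Without symmetry, Liu and Grimmer~\cite{LG} give explicit local moduli for $\|\cdot\|_K^2$ when $C$ is the Euclidean ball and the origin is interior to $K$. See also~\cite{ADH}, and~\cite[Section 7]{CHLY} for non-symmetric bodies of power type $p$. To our knowledge, the optimal constant in Molinaro's theorem has not been determined before.

\subsection{Our Results}

\paragraph{The sharp equivalence.}
Our first result allows an arbitrary reference body, and it does not need the origin to be interior to $K$.

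\begin{thm}\label{thm:main}
Let $K$ be $\lambda$-strongly convex with respect to $C$, with $\lambda>0$ and $0\in K\subseteq RC$. Let $M$ be the least number with $K\cup(-K)\subseteq MC$. Then $M^2\le\frac R{2\lambda}$, and $\|\cdot\|_K^2$ is $G$-strongly convex with respect to $\|\cdot\|_C$ for
\[
G=\Big(\frac R{8\lambda}+M^2\Big)^{-1}\ \ge\ \frac85\cdot\frac\lambda R .
\]
\end{thm}

For $C=K$ this reads $G=8\lambda/(1+8\lambda M^2)$, where $\lambda M^2\in(0,\frac12]$. This exceeds $2\lambda$, by a factor of up to $4$, whenever $\lambda M^2<\frac38$. The case $M=1$ is~\eqref{eq:old}, and for Euclidean $C$ and an interior origin a bound of this form follows from~\cite{LG}. Our second result is that the formula cannot be improved anywhere in its range.

\begin{thm}\label{thm:sharp}
For every $d\ge2$ and $\Lambda\in(0,\frac12]$ there are convex bodies $K_n\subseteq\R^d$, with the origin in their interior, such that
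\[
\lambda(K_n)M(K_n)^2\to\Lambda\qquad\text{and}\qquad\frac{G(K_n)}{\lambda(K_n)}\to\frac8{1+8\Lambda}.
\]
In particular, the largest $c$ such that $G(K)\ge c\,\lambda(K)$ for all $K\subseteq\R^d$ is $c=\frac85$.
\end{thm}

So the conjecture of~\cite{ALLW} is true, but the constant $2$ in~\cite[Theorem 1]{Mol} has to be corrected. The proof there (Section 3.1.1) bounds $\ip{\nabla\|x\|}{y}^2$ by $\|y\|^2$, whereas for an asymmetric gauge one only has the one-sided bound $\ip{\nabla\|x\|}{y}\le\|y\|$. Our proof of Theorem~\ref{thm:main} uses neither duality nor smoothing.

\paragraph{Symmetric bodies.}
For norms we improve on~\eqref{eq:old}, which can be written as $8\lambda\le G/(1-G)$.

\begin{thm}\label{thm:sym}
Let $d\ge2$, let $K=-K$, and write $\lambda=\lambda(K)$ and $G=G(K)$. Then
\[
8\lambda\le\frac G{1-G+G^2},\qquad\text{and in particular}\qquad G\ge6\lambda .
\]
There are symmetric bodies with $G>0$ arbitrarily small for which the first inequality is tight up to $O(G^4)$. There are also symmetric bodies with $G<6.52\,\lambda$.
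\end{thm}

Unlike~\eqref{eq:old}, this is an equality for the Euclidean ball, and it forces $G\to1$ as $\lambda\to\frac18$.

\paragraph{Uniformly convex sets.}
The constant $\frac85$ persists for all $p$, and for $p\ge\frac52$ the right constant turns out to be $2$.

\begin{thm}\label{thm:p}
Let $K$ be $(p,\lambda)$-convex with respect to $C$, with $\lambda>0$ and $0\in K\subseteq RC$. Then $\|\cdot\|_K^p$ is $(p,c_p\lambda/R)$-convex with respect to $\|\cdot\|_C$, where $c_p=\frac85$ for $2\le p<\frac52$ and $c_p=2$ for $p\ge\frac52$. No constant larger than $2$ is valid for any $p\ge2$ and $d\ge2$, even when $C=K$.
\end{thm}

Since any feasible point can serve as the origin, we obtain a guarantee that involves neither an interior point nor an inscribed ball.

\begin{cor}\label{cor:alg}
Let $K$ be $(p,\lambda)$-convex with respect to the unit ball of a norm, and let $D$ be its diameter in that norm. Let $f$ be convex with $L$-Lipschitz gradient on $K$ for the same norm. Given any $x_0\in K$, one can use $T$ gradient evaluations and $T$ linear minimizations over $K$ to find $x_T\in K$ with
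\[
f(x_T)-\min_Kf\le 4L\Big(\frac{5D}{8\lambda}\Big)^{2/p}\,T^{-1-2/p}.
\]
\end{cor}

On $\ell_p$ balls of dimension at least $T$, this exponent is optimal among all first-order methods~\cite{GN}. Faster rates are possible for strongly convex objectives in the Euclidean norm, where the optimal rates were recently found by Pokutta~\cite{Pok}.

Two constants remain undetermined. The best linear constant for symmetric bodies lies in $[6,6.52]$, and the best $c_p$ for $2<p<\frac52$ lies in $[\frac85,2]$.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and put
\[
F(x):=\|x\|_K,\qquad N(x):=\max\{\|x\|_C,\|-x\|_C\},\qquad M:=\max_{x\in K}N(x).
\]
Then $F$ is positively homogeneous and subadditive, and $N$ is a norm. Exchanging $x$ and $y$ shows that $\|x-y\|_C$ may be replaced by $N(x-y)$ in both definitions above.

\paragraph{From sets to gauges.}
Suppose that $K$ is $(p,\lambda)$-convex with respect to $C$ and $0\in K\subseteq RC$. For $x,y\in K$ we have $\frac{x+y}2+\theta K\subseteq K$ with $\theta=\frac\lambda RN(x-y)^p$. Comparing diameters gives $\theta\le1$, and comparing support functions then gives $\frac{x+y}2\in(1-\theta)K$. After renaming $\lambda/R$ as $\lambda$, we obtain
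\begin{align}
F\Big(\frac{x+y}2\Big)\le1-\lambda N(x-y)^p\qquad\text{for all }x,y\in K.\label{eq:H}
\end{align}
This is the only hypothesis that we use, so \emph{$R$ is absorbed into $\lambda$ from now on}. For $C=K$, condition~\eqref{eq:H} is equivalent to $(p,\lambda)$-convexity, by subadditivity (cf.~\cite[Lemma 4]{Mol}). Taking $y=0$ and $x\in K$ with $N(x)=M$, so that $F(x)=1$, gives
\begin{align}
2\lambda M^p\le1.\label{eq:M}
\end{align}

\paragraph{Splitting a pair of points.}
By homogeneity, Definition~\ref{def:fun} for $\phi=F^p$ only has to be checked when $F(x)=1$ and $F(y)=b\le1$. For such a pair we write
\begin{align}
y=b\bar y\ \text{ with }F(\bar y)=1,\qquad s:=1-b,\qquad e:=N(x-\bar y).\label{eq:not}
\end{align}
As in the classical arguments for norms (see~\cite[Section 1.e]{LT}), we split $x-y=sx+b(x-\bar y)$ into a radial part and a chord.

\begin{lemma}\label{lem:split}
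Assume~\eqref{eq:H}. Then $N(x-y)\le Ms+be$, and for $\alpha\in[0,1]$ and $\beta=1-\alpha$,
\[
F(\alpha x+\beta y)\le\alpha+\beta b-2\lambda e^p\min\{\alpha,\beta b\}.
\]
\end{lemma}

\begin{proof}
The first bound is the triangle inequality. For the second, let $k=\min\{\alpha,\beta b\}$ and write $\alpha x+\beta y=k(x+\bar y)+(\alpha-k)x+(\beta b-k)\bar y$. Now use subadditivity and $F(x+\bar y)\le2-2\lambda e^p$.
\end{proof}

\paragraph{Midpoints suffice.}
We also need the following form of a standard fact.

\begin{lemma}\label{lem:mid}
If $\phi$ is convex and $\frac{\phi(x)+\phi(y)}2-\phi(\frac{x+y}2)\ge(\frac12-2^{-p})\,G\,N(x-y)^p$ for all $x,y$, then $\phi$ is $(p,G)$-convex with respect to $N$.
\end{lemma}

\begin{proof}
Let $\theta=2^{1-p}\le\frac12$. Suppose that $\phi$ is $(p,G')$-convex for some $G'\in[0,G]$, which is true for $G'=0$. By symmetry take $\alpha\le\frac12$. Writing $\alpha x+(1-\alpha)y=2\alpha\frac{x+y}2+(1-2\alpha)y$, we get
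\[
\alpha\phi(x)+(1-\alpha)\phi(y)-\phi(\alpha x+(1-\alpha)y)\ge\alpha\big[(1-\theta)G+\theta G'(1-2\alpha)\big]N(x-y)^p .
\]
The bracket is at least $(1-\alpha)[(1-\theta)G+\theta G']$, because $(1-\theta)G\ge\theta G'$. So $G'$ can be replaced by $(1-\theta)G+\theta G'$, and the iterates of this map converge to $G$.
\end{proof}

\section{The Sharp Equivalence}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=(\frac1{8\lambda}+M^2)^{-1}$. The bounds $M^2\le\frac1{2\lambda}$ and $G\ge\frac85\lambda$ follow from~\eqref{eq:M}. Take a pair as in~\eqref{eq:not} and put
\[
w:=be,\qquad\Gamma:=2F(x)^2+2F(y)^2-F(x+y)^2 .
\]
By Lemmas~\ref{lem:split} and~\ref{lem:mid} it suffices to show that $\Gamma\ge G(Ms+w)^2$. Lemma~\ref{lem:split} gives $F(x+y)\le1+b-2\lambda be^2$, and therefore
\begin{align}
\Gamma\ge s^2+8\lambda w^2+4\lambda we\,(s-\lambda we).\label{eq:gap}
\end{align}
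We also have the identity
\[
s^2+8\lambda w^2=G(Ms+w)^2+\frac{(8\lambda Mw-s)^2}{1+8\lambda M^2}.
\]
If $s\ge\lambda we$ we are done. Otherwise $s=\tau\lambda we$ with $\tau\in[0,1)$, and it remains to check that
\[
(8M-\tau e)^2\ge4(1-\tau)\,e^2(1+8\lambda M^2).
\]
We have $e\le2M$, and $\lambda e^2\le1$ by~\eqref{eq:H}. Hence the left-hand side is at least $(64-32\tau)M^2$, while the right-hand side is at most $48(1-\tau)M^2$.
\end{proof}

\section{Extremal Bodies}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. The idea is to put the origin at distance $\e$ from a flat part of the boundary. Then $\e N(x)$ is essentially $|x_1|$, and the opposite side of the body can be shaped without changing $N$. We first build a body that is curved when chords are measured by their first coordinate alone, and then we round it.

\subsection{A Body That Is Curved in One Coordinate}

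Fix $\Lambda\in(0,\frac12)$, let $\sigma=\frac12-\Lambda$, and fix $\theta\in(0,12\sigma)$. Let $\eta>0$ be small in terms of $\Lambda$ and $\theta$, and let $0<\e\le\eta/8$. Define
\begin{gather*}
h(a):=2a-a^4+\eta(1-4a^2)+\theta k(a),\qquad k(a):=\max\{a-1+\eta,0\}^2,\\
P:=\{(a,z)\in\R\times\R^{d-1}:\ -\e\le a\le1,\ |z|\le h(a)\}.
\end{gather*}
The quartic term provides the curvature, the term with $\eta$ makes room for the origin, and the last term flattens the boundary near $a=1$. Since $\theta<6$, for small $\eta$ the function $h$ is concave, and $\eta/2\le h\le2$ on $[-\e,1]$. So $P$ is a convex body, $|x|\le3$ on $P$, and
\begin{align}
-a/\e\ \le\ \|(a,z)\|_P\ \le\ \max\{|a|/\e,\ 2|z|/\eta\}.\label{eq:P}
\end{align}

\begin{lemma}\label{lem:P}
For all $x,y\in P$ we have $\|\frac{x+y}2\|_P\le1-\Lambda(x_1-y_1)^2$.
\end{lemma}

\begin{proof}
Write $\{x_1,y_1\}=\{m-t,m+t\}$, where we may assume $t>0$. Put $\delta=4\Lambda t^2$ and $\delta'=2t^2/(1+\e)^2$. Then $\delta'-\delta\ge4(\sigma-\e)t^2>0$, and $2t\le1+\e$ gives $\delta'\le\min\{t,\frac12\}$.

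We must show that $\frac{x+y}2\in(1-\delta)P$. The first coordinate is in the right range, since $-\e+t\le m\le1-t$. For the other coordinates it suffices to prove $\mathcal E[h]\ge0$, where
\[
\mathcal E[g]:=(1-\delta)\,g\Big(\frac m{1-\delta}\Big)-\frac{g(m-t)+g(m+t)}2 .
\]
This expression is linear in $g$, and $\mathcal E[2a]=0$. We treat the other three terms of $h$ in turn.

For the quartic term, we claim that $m^4+6m^2t^2+t^4\ge m^4(1-\delta')^{-3}$. If $t\ge|m|$, this follows from $\delta'\le\frac12$. Otherwise let $u=t/|m|<1$. Since $|m|+t\le1$ we have $t\le\frac u{1+u}$, so $1-\delta'\ge(1+2u-u^2)/(1+u)^2$. The claim then follows from the identity
\[
(1+6u^2+u^4)(1+2u-u^2)^3-(1+u)^6=u^3(1-u)(12+43u+25u^2-22u^3+10u^4-5u^5+u^6),
\]
whose right-hand side is non-negative on $[0,1]$. Thus
\[
\mathcal E[-a^4]\ge m^4\big((1-\delta')^{-3}-(1-\delta)^{-3}\big)\ge3m^4(\delta'-\delta)\ge12(\sigma-\e)m^4t^2 .
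\]
Next, using $\delta\le\min\{2t^2,\frac12\}$,
\[
\mathcal E[1-4a^2]=-\delta+4t^2-\frac{4m^2\delta}{1-\delta}\ge(2-16m^2)t^2 .
\]
Finally, $k$ is convex with $k(0)=0$, so $(1-\delta)k(\frac m{1-\delta})\ge k(m)$. Since $k'$ is $2$-Lipschitz and $0\le k\le\eta^2$ on $[-\e,1]$, we get $\mathcal E[k]\ge-\min\{t^2,\eta^2\}$. Moreover $\mathcal E[k]\ge0$ if $m+t\le1-\eta$.

If $m+t\le1-\eta$, these bounds give $\mathcal E[h]/t^2\ge12(\sigma-\e)m^4-16\eta m^2+2\eta$. For small $\eta$ this quadratic in $m^2$ has negative discriminant, so it is positive. If $m+t>1-\eta$, then $m\ge\frac13$ and
\[
\mathcal E[h]/t^2\ge12\sigma m^4-\theta\min\{1,\eta^2/t^2\}-O(\eta).
\]
For $t\ge\sqrt\eta$ this is at least $12\sigma/81-O(\eta)$. For $t<\sqrt\eta$ it is at least $12\sigma-\theta-O(\sqrt\eta)$. Both are positive for small $\eta$.
\end{proof}

\subsection{Rounding the Body}

Keep $\Lambda,\theta,\eta$ fixed. In this subsection asymptotic notation refers to $\e\to0$ and is uniform in the points involved. In the spirit of the Asplund averaging used in~\cite{Mol}, define
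\[
\phi(x):=\|x\|_P+\e|x|^2,\qquad K_\e:=\{x:\phi(x)\le1\},
\]
and take $K=C=K_\e$ in the notation of Section~\ref{sec:prelim}. Since $(1-9\e)P\subseteq K_\e\subseteq P$, we have $F=(1+o(1))\|\cdot\|_P$.

\begin{lemma}\label{lem:round}
We have $\e M(K_\e)\to1$. For each fixed $p\ge2$, the body $K_\e$ is $(p,(1-o(1))\Lambda\e^p)$-convex with respect to itself.
\end{lemma}

\begin{proof}
By~\eqref{eq:P}, $\e N(x-y)\le1+o(1)$ for $x,y\in K_\e$. Together with $(1-9\e,0)\in K_\e$ and the lower bound in~\eqref{eq:P}, this gives $\e M(K_\e)\to1$. It also reduces the second claim to the case $p=2$.

Take $x,y\in K_\e$ with midpoint $m$. Let $r_x=1-\e|x|^2$ and $r_y=1-\e|y|^2$, and say $r_x\ge r_y$. The points $\bar x=x/r_x$ and $\bar y=y/r_y$ lie in $P$, and $x\pm y=(r_x-r_y)\bar x+r_y(\bar x\pm\bar y)$. Lemma~\ref{lem:P} therefore gives $\|m\|_P\le\frac{r_x+r_y}2-r_y\Lambda(\bar x_1-\bar y_1)^2$. By the parallelogram identity, this says
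\[
1-\phi(m)\ge r_y\Lambda(\bar x_1-\bar y_1)^2+\tfrac\e4|x-y|^2 .
\]
On the other hand $r_x-r_y\le6\e|x-y|$, so
\[
(x_1-y_1)^2\le(1+\sqrt\e)\,r_y(\bar x_1-\bar y_1)^2+O(\e^{3/2})|x-y|^2 .
\]
By~\eqref{eq:P} we also have $\e^2N(x-y)^2\le(1+o(1))(x_1-y_1)^2+O(\e^2)|x-y|^2$. These three inequalities yield
\[
1-\phi(m)\ge(1-o(1))\Lambda\e^2N(x-y)^2 .
\]
Finally write $m=F(m)u$ with $\phi(u)=1$. Then $1-\phi(m)=(1-F(m))(1+\e F(m)|u|^2)\le(1+9\e)(1-F(m))$, and~\eqref{eq:H} follows with the claimed modulus.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We bound $G(K_\e)$ using the flattened part of the boundary. Work in the plane of the first two coordinates, and let $\gamma(a)=(a,h(a))$ and $a_0=1-\eta/2$. Near $\gamma(a_0)$ the function $F_P:=\|\cdot\|_P$ is smooth and does not depend on $\e$. Differentiating $F_P(\gamma(a))=1$ twice and using homogeneity, we find at $a_0$ that
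\[
\nabla F_P=\frac{(-h',1)}{h-a_0h'},\qquad(\nabla^2F_P)\gamma=0,\qquad\gamma'^{\top}(\nabla^2F_P)\gamma'=\frac{-h''}{h-a_0h'}=:\kappa .
\]
Let $v=\kappa\gamma(a_0)+\gamma'(a_0)$. The second derivative of $\frac12F_P^2$ at $\gamma(a_0)$ in direction $v$ is then $\kappa^2+\kappa$. By~\eqref{eq:P}, $\e N(v)\ge1+\kappa a_0$.

Apply Definition~\ref{def:fun} to $F^2$ at the points $\gamma(a_0)\pm\tau v$ with $\alpha=\frac12$. Letting first $\e\to0$ and then $\tau\to0$ gives
\[
\limsup_{\e\to0}\ G(K_\e)M(K_\e)^2\le\frac{\kappa^2+\kappa}{(1+\kappa a_0)^2}.
\]
As $\eta\to0$ we have $a_0\to1$ and $\kappa\to(12-2\theta)/3$, and the latter tends to $8\Lambda$ as $\theta\to12\sigma$. With Lemma~\ref{lem:round}, a diagonal choice of the parameters gives bodies $K_n$ such that
\[
\liminf_n\lambda(K_n)M(K_n)^2\ge\Lambda,\qquad\limsup_nG(K_n)M(K_n)^2\le\frac{8\Lambda}{1+8\Lambda}.
\]
Theorem~\ref{thm:main} says that $GM^2\ge8\lambda M^2/(1+8\lambda M^2)$, and the right-hand side is strictly increasing in $\lambda M^2$. So both sequences converge to the displayed bounds. This proves the theorem for $\Lambda<\frac12$, and one more diagonal choice gives $\Lambda=\frac12$.\qed

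\section{Symmetric Bodies}\label{sec:sym}

In this section we prove Theorem~\ref{thm:sym}. Here $d\ge2$ and $F=N=\|\cdot\|$ is a norm.

\subsection{The Inequality}

We may assume $\lambda>0$. Then $G=G(K)$ is positive by Theorem~\ref{thm:main}, and $G\le1$, as one sees on a line through the origin. Put $\nu=G/(1-G+G^2)$. Call a pair of unit vectors $(u,v)$ \emph{orthogonal} (in the sense of Birkhoff) if $\|au+bv\|\ge|a|$ for all $a,b$.

\begin{lemma}\label{lem:orth}
If $(u,v)$ is orthogonal, then $G\|au+bv\|^2\le a^2+\nu b^2$ for all $a,b\in\R$.
\end{lemma}

\begin{proof}
We may assume that $b\ne0$ and that $z=au+bv$ has norm one. For fixed $\xi\in\R$, the function $t\mapsto\|\xi u+tz\|^2$ is $G$-strongly convex. By orthogonality it lies above $\xi^2+2\xi at$, with equality at $t=0$. Hence
\[
\|\xi u+tz\|^2\ge\xi^2+2\xi at+Gt^2=(\xi+at)^2+(G-a^2)t^2 .
\]
In other words, $\|Au+Bv\|^2\ge A^2+(G-a^2)B^2/b^2$ for all $A,B$. Now write $z=\frac G{1+G}x+\frac1{1+G}y$ with $x=\frac{1+G}Gau$ and $y=(1+G)bv$. Strong convexity, with the last bound applied to $x-y$, gives
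\[
1\le\frac{1+G}Ga^2+(1+G)b^2-\big[a^2+G^2(G-a^2)\big].
\]
This rearranges to $(1+G^3)(G-a^2)\le G(1+G)b^2$, that is, $G\le a^2+\nu b^2$.
\end{proof}

If $G=1$, the lemma puts $(u\pm tv)/\sqrt{1+t^2}$ in $K$ for any orthogonal pair. Then~\eqref{eq:H} with $t\to0$ gives $8\lambda\le1=\nu$.

Now let $G<1$ and suppose, for a contradiction, that $8\lambda>\nu$. For every $(a,b)\ne0$ we have
\[
\min\{G(|a|+|b|)^2,\ a^2+\nu b^2\}<a^2+8\lambda b^2 .
\]
By compactness and Lemma~\ref{lem:orth}, there is $G'\in(G,1]$ such that $G'\|au+bv\|^2\le a^2+8\lambda b^2$ for all $a,b$ and all orthogonal pairs.

Take $x,y$ as in~\eqref{eq:not} with $0<e<1$, and let $v=(x-\bar y)/e$ and $w=be$. On the line through $x$ and $\bar y$, the norm is minimized at a point $m\ne0$ of the segment between them. With $u=m/\|m\|$, the pair $(u,v)$ is orthogonal and $\|x-u\|\le2e$. Hence
\[
\|x-y\|=\|sx+wv\|\le\|su+wv\|+2es\le(1+2e)\|su+wv\| .
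\]
Together with~\eqref{eq:gap}, this gives
\[
\Gamma\ge\Big(1-\frac{\lambda e^2}2\Big)(s^2+8\lambda w^2)\ge\frac{1-\lambda e^2/2}{(1+2e)^2}\,G'\|x-y\|^2 ,
\]
which also holds for $e=0$. Fix $G''\in(G,G')$. Then $\Gamma\ge G''\|x-y\|^2$ whenever the directions of $x$ and $y$ are close enough. So on every line $x+\R z$ that misses the origin, the continuous function $t\mapsto\|x+tz\|^2-G''\|z\|^2t^2$ is locally midpoint convex, and hence convex. By continuity the same holds on all lines. This means $G(K)\ge G''$, a contradiction.

Thus $8\lambda\le\nu$. Since $1-G+G^2\ge\frac34$, we also get $G\ge6\lambda$.

\subsection{The Examples}

We intersect two ellipsoids and cut off small caps with a third. Fix $\mu\in(0,1)$, and let $\rho=\mu/(1-\mu+\mu^2)\in(\mu,1)$ and $c=(1-\mu)/\sqrt{1-\mu+\mu^2}\in(0,1)$. For $(a,z)\in\R\times\R^{d-1}$ put
\[
Q_0=a^2+\mu|z|^2,\qquad Q_1=a^2+|z|^2+2caz_1,\qquad Q_2=a^2+\rho|z|^2,\qquad Q=\max\{Q_1,Q_2\}.
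\]
The identities $(1-\mu)(1-\mu\rho)=c^2$ and $(1-\mu)(\rho-\mu)=\mu^2c^2$ show that $Q_1,Q_2\ge\mu Q$. Define $S_\e$ by $\|\cdot\|_{S_\e}^2=\max\{Q,Q_0/(1-\e)\}$. This function lies between $Q$ and $Q/(1-\e)$.

\begin{lemma}
As $\e\to0$ we have $8\lambda(S_\e)\ge\mu-o(1)$ and $G(S_\e)\le g+o(1)$, where $g$ is the smaller root of $(1-g)(\mu-g)=c^2g^2$.
\end{lemma}

\begin{proof}
Near $(1,0)$ the squared norm equals $Q_0/(1-\e)$. So $(1-\e)G(S_\e)\le\min Q_0/Q_1=g$.

For the other bound, let $m\pm v\in S_\e$ with $m=(a,z)$ and $v=(a',z')$. For $i=1,2$ the parallelogram identity gives $1-Q_i(m)\ge Q_i(v)\ge\mu Q(v)$. It suffices to show that
\[
Y:=1-\e-Q_0(m)\ge(1-o(1))\,\mu Q(v),
\]
since then $1-\|m\|_{S_\e}\ge\frac12(1-\|m\|_{S_\e}^2)\ge(1-o(1))\frac\mu8\|2v\|_{S_\e}^2$.

The bound for $Q_2$ gives $Y\ge\mu Q(v)+(\rho-\mu)|z|^2-\e$. So we may assume $(\rho-\mu)|z|^2<\e$ and $Q(v)<\sqrt\e$, and then $z$ and $v$ are $o(1)$. We may also assume $|a|\ge\frac12$, as otherwise $Y\ge\frac12$. Let $J=|aa'+\mu\ip{z}{z'}|$. From $Q_0(m\pm v)\le1-\e$ we get $Y\ge Q_0(v)+2J$. Since $|a'|\le2J+2|z||z'|$,
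\[
\mu Q(v)\le Q_0(v)+2|a'||z'|\le Q_0(v)+4J|z'|+4|z||z'|^2\le(1+o(1))Y.\qedhere
\]
\end{proof}

For $\mu=\frac12$ we have $c^2=\frac13$ and $g=(9-\sqrt{33})/8$. Hence $G(S_\e)/\lambda(S_\e)\le18-2\sqrt{33}+o(1)<6.52$. As $\mu\to0$ we have $c^2=1-\mu+O(\mu^2)$, so $\mu=g+c^2g^2/(1-g)=g+g^2+O(g^4)$. Also $g=O(G(S_\e))$ for small $\e$, because $G\ge6\lambda$. These bodies therefore satisfy $8\lambda\ge G+G^2-O(G^4)$, while $G/(1-G+G^2)\le G+G^2$. This completes the proof of Theorem~\ref{thm:sym}.

\section{Uniformly Convex Sets}\label{sec:p}

For $p>2$ long chords matter, and we control them with the following strengthening of~\eqref{eq:M}.

\begin{lemma}\label{lem:long}
Assume~\eqref{eq:H}. Then $2\lambda N(x-y)^p\le F(x)^p+F(y)^p$ for all $x,y$ in the domain of $F$.
\end{lemma}

\begin{proof}
Let $x\ne y$, and choose a linear function $\ell$ with $|\ell|\le N$ and $\ell(x-y)=N(x-y)$. Let $\ell(K)=[-v,u]$ and $r=\max\{u,v\}$, so that $F\ge|\ell|/r$. Applying~\eqref{eq:H} to a maximizer and a minimizer of $\ell$ on $K$ gives
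\[
\lambda(u+v)^p\le1-\frac{|u-v|}{2r}=\frac{u+v}{2r}.
\]
By Jensen's inequality, $N(x-y)^p\le(uF(x)+vF(y))^p\le r(u+v)^{p-1}(F(x)^p+F(y)^p)$. The lemma follows.
\end{proof}

Short chords are handled by two scalar inequalities, which are proved in the appendix.

\begin{lemma}\label{lem:scalar}
Let $b,E,\alpha\in[0,1]$ and $\beta=1-\alpha$.
\begin{enumerate}
\item For $q=\frac52$, \ $\big(\alpha+\beta b-E\min\{\alpha,\beta b\}\big)^q\le\alpha+\beta b^q-\alpha\beta\,(1-b+bE^{1/q})^q$.
\item For $2\le p\le\frac52$, \ $\frac{1+b^p}2-\big(\frac{1+b-bE}2\big)^p\ge\frac45\big(\frac12-2^{-p}\big)(1-b+b\sqrt E)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Rescale $N$ so that $2\lambda=1$. Then $M\le1$, and the moduli to be proved are $1$ and $\frac45$. Take a pair as in~\eqref{eq:not}, and let $E=e^p$, $n=N(x-y)^p$ and $\beta=1-\alpha$. By Lemma~\ref{lem:mid} it suffices to show that
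\begin{align}
F(\alpha x+\beta y)^p&\le\alpha+\beta b^p-\alpha\beta n&&\text{if }p\ge\tfrac52,\label{eq:goal1}\\
\tfrac{1+b^p}2-F\big(\tfrac{x+y}2\big)^p&\ge\tfrac45\big(\tfrac12-2^{-p}\big)n&&\text{if }p<\tfrac52.\label{eq:goal2}
\end{align}

\medskip\noindent\textbf{Case 1: $E\ge1$.}
Lemma~\ref{lem:split} gives $F(\alpha x+\beta y)\le\max\{\alpha,\beta b\}$, and Lemma~\ref{lem:long} gives $n\le1+b^p$. So
\[
F(\alpha x+\beta y)^p\le\alpha^2+\beta^2b^p=\alpha+\beta b^p-\alpha\beta(1+b^p),
\]
which proves~\eqref{eq:goal1}. Also $F(\frac{x+y}2)^p\le2^{-p}(1+b^p)$, which proves~\eqref{eq:goal2}.

\medskip\noindent\textbf{Case 2: $E<1$.}
By Lemma~\ref{lem:split} and the power mean inequality, for $2\le q\le p$ we have
\[
n\le(1-b+bE^{1/p})^p\le(1-b+bE^{1/q})^q\le1 .
\]
Taking $q=2$, we get~\eqref{eq:goal2} from Lemma~\ref{lem:split} and Item 2 of Lemma~\ref{lem:scalar}. If $p\ge\frac52$, take $q=\frac52$. Then Item 1 gives
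\[
F(\alpha x+\beta y)^q\le(\alpha-\alpha\beta n)\cdot1^q+\beta\cdot b^q+\alpha\beta n\cdot0^q .
\]
The three weights are non-negative and add up to one. By the power mean inequality we may replace $q$ by $p$, which is~\eqref{eq:goal1}.

\medskip
For optimality, Definition~\ref{def:fun} with $y=0$ and $\alpha\to0$ shows that any modulus $G$ of $F^p$ satisfies $GM^p\le1$. The bodies of Lemma~\ref{lem:round} have $\lambda M^p\ge\Lambda-o(1)$, where $\Lambda<\frac12$ is arbitrary. So no constant above $2$ is valid.
\end{proof}

\subsection{Application: Acceleration from Any Feasible Point}

We use the standard accelerated scheme with a uniformly convex regularizer~\cite{NN}. Following~\cite{ALLW,WA}, the regularizer is a power of the gauge, so that each step is a linear minimization. The new input is Theorem~\ref{thm:p}, which lets us center the gauge at $x_0$.

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
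Translate so that $x_0=0$. By Theorem~\ref{thm:p} with $R=D$, the function $F^p$ is $(p,G)$-convex with respect to the given norm, for $G=\frac{8\lambda}{5D}$. Let $r=(GT)^{-1/p}$, $B=LTr^2$, $A_k=k(k+1)/2$, $z_0=0$ and $\Phi_0=BF^p$. For $k=1,\dots,T$ set
\begin{gather*}
y_k=\frac{A_{k-1}x_{k-1}+kz_{k-1}}{A_k},\qquad\ell_k(z)=f(y_k)+\ip{\nabla f(y_k)}{z-y_k},\qquad\Phi_k=\Phi_{k-1}+k\ell_k,\\
z_k=\argmin_{z\in K}\Phi_k(z),\qquad x_k=\frac{A_{k-1}x_{k-1}+kz_k}{A_k}.
\end{gather*}
To compute $z_k$, let $g=\sum_{j\le k}j\nabla f(y_j)$ and let $v$ minimize $\ip g\cdot$ over $K$. Since $\ip gz\ge F(z)\ip gv$ for $z\in K$, we have $z_k=tv$, where $t\in[0,1]$ minimizes $t\ip gv+Bt^p$.

Let $d_k=\|z_k-z_{k-1}\|$. Smoothness, convexity and $k^2\le2A_k$ give
\[
A_kf(x_k)\le A_k\ell_k(x_k)+Ld_k^2\le A_{k-1}f(x_{k-1})+k\ell_k(z_k)+Ld_k^2 .
\]
Uniform convexity of $\Phi_{k-1}$ at its minimizer gives $k\ell_k(z_k)\le\Phi_k(z_k)-\Phi_{k-1}(z_{k-1})-BGd_k^p$. Moreover $Ld_k^2-BGd_k^p=L(d_k^2-r^{2-p}d_k^p)\le Lr^2$. Summing over $k$ and using $\Phi_T(z_T)\le B+A_T\min_Kf$, we obtain $A_T(f(x_T)-\min_Kf)\le2LTr^2$, which implies the claim.
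\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:scalar}}

By continuity we may assume $b,\alpha\in(0,1)$.

\paragraph{Item 1.}
Let $q=\frac52$ and consider the concave function
\[
H(E):=\frac{\alpha+\beta b^q-(\alpha+\beta b-E\min\{\alpha,\beta b\})^q}{\alpha\beta},\qquad E\in[0,1].
\]
The value $H(0)$ is $(1-b)^2$ times the second divided difference of $t^q$ at the nodes $b$, $\alpha+\beta b$ and $1$. Since $t^q$ has positive third derivative, moving the middle node down to $b$ shows that $H(0)\ge1-qb^{q-1}+(q-1)b^q$.

Next, $t^q\le t^2-\frac12t^2(1-t)$ on $[0,1]$. Hence
\begin{align*}
\alpha\beta\,(H(1)-1-b^q)&=\alpha^2+\beta^2b^q-\max\{\alpha^q,\beta^qb^q\}\\
&\ge\min\big\{\tfrac12\alpha^2\beta+\beta^2b^q,\ \alpha^2+\tfrac12\alpha\beta^2b^q\big\}\ \ge\ \tfrac12\alpha\beta b^q(\alpha+\beta),
\end{align*}
so $H(1)\ge1+(q-1)b^q$. By concavity, $H(E)\ge1+(q-1)b^q-qb^{q-1}(1-E)$.

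We must show that this is at least $(1-b+bE^{1/q})^q$. Substitute $b=1/(1+t)$ and $E=\tau^q$, and multiply by $(1+t)^q$. The claim becomes
\[
\Psi(t):=(1+t)^q-(\tau+t)^q-1-qt+q(1+t)\tau^q\ge0\qquad\text{for }t\ge0,\ \tau\in[0,1].
\]
We have $\Psi(0)=\frac32\tau^{5/2}$, $\Psi'(0)=-\frac52\tau^{3/2}(1-\tau)$ and $\Psi''(t)=\frac{15}4(\sqrt{1+t}-\sqrt{\tau+t})\ge0$. On $[0,3]$ we have $\Psi''\ge\frac{15}{16}(1-\tau)$. Thus $\Psi'(3)\ge0$, and $\Psi$ attains its minimum in $[0,3]$. Minimizing the quadratic lower bound that holds on this interval gives
\[
\min\Psi\ge\tau^{5/2}\Big(\frac32-\frac{10}3\sqrt\tau\,(1-\tau)\Big)\ge0,
\]
because $\sqrt\tau(1-\tau)\le\frac2{3\sqrt3}<\frac9{20}$.

\paragraph{Item 2.}
Let $\delta=p-2\in[0,\frac12]$, $s=1-b$, $w=b\sqrt E$ and $A=2^{p-1}-1\le4^\delta$. We must show that $X+Y\ge\frac45(s+w)^2$, where
\[
X=\frac{2^{p-1}(1+b^p)-(1+b)^p}A,\qquad Y=\frac{(1+b)^p-(1+b-bE)^p}A .
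\]
Let $u=s/(1+b)$. Since $\binom p{2j}\le0$ for $j\ge2$, and $\sum_{j\ge1}\binom p{2j}=A$,
\[
X=\frac{(1+b)^p}A\sum_{j\ge1}\binom p{2j}u^{2j}\ge(1+b)^pu^2=(1+b)^\delta s^2 .
\]
With $\kappa=2/b+2-E\ge2/b+1\ge3$, we also have
\[
Y\ge\Big(\frac{1+b}4\Big)^\delta\big((1+b)^2-(1+b-bE)^2\big)=\Big(\frac{1+b}4\Big)^\delta\kappa w^2 .
\]

Suppose first that $\kappa<4$. Then $2s<bE$, so $b>\frac23$ and $s\le w/2$. Hence $Y\ge3\sqrt{5/12}\,w^2\ge\frac95w^2\ge\frac45(s+w)^2$.

Suppose now that $\kappa\ge4$. By Cauchy-Schwarz, $(s+w)^2\le g(\delta)(X+Y)$, where
\[
g(\delta)=(1+b)^{-\delta}+\frac1\kappa\Big(\frac4{1+b}\Big)^\delta .
\]
The function $g$ is convex and $g(0)\le\frac54$. Also $g(1)\le\frac{2+5b}{(1+b)(2+b)}\le\frac54$, since $5b^2-5b+2>0$. So $g(\delta)\le\frac54$, which completes the proof.\qed

\end{document}
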